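\documentclass[prd,onecolumn,amsmath,amssymb,nofootinbib]{revtex4}
\usepackage{hyperref}

\begin{document}

\title{Nonequilibrium axionic dark matter coupled to the dynamic aether, spinor and gravity fields: \\ Damped, undamped and log-periodic oscillations of the fermion effective mass}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In the Einstein-Dirac-axion-aether theory the periodic axion potential is controlled by a guiding function of four spinor invariants, and the fermions acquire an effective mass. Balakin and Efremova predicted oscillations of this mass for small deviations from an equilibrium state, neglecting backreaction and Hubble friction. We remove these approximations in the flat Friedmann model. The small oscillations are found in closed form for nonzero, critical and vanishing cosmological constant $\Lambda$; the response of the gravity field lowers their frequency. For deviations of any size and two wide classes of guiding functions we prove that every expanding solution exists for all future times, and that almost every one is captured by a minimum of the potential. When the axion mass $m_A$ exceeds $3/2$ of the asymptotic Hubble constant, we obtain the late-time effective mass with error estimates. The model with $\Lambda=0$, previously regarded as unstable, is nonlinearly stable with respect to homogeneous axion perturbations, and its mass oscillations are never damped. Undamped oscillations also exist for $\Lambda>0$. A dependence on the spinor pseudoinvariants splits the spectral line into a triplet. If $\Lambda=0$ and $m_A$ is twice the fermion mass, it produces beats that are periodic in the logarithm of the scale factor.
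\end{abstract}
\maketitle

\section{Introduction}

The Einstein-Dirac-axion-aether theory describes four cosmic constituents with one Lagrangian: gravity, a Dirac field, the pseudoscalar field of the axionic dark matter, and the unit timelike vector field of the dynamic aether \cite{JM}. It was formulated by Balakin and Efremova \cite{BE}. The interaction is carried by the periodic axion potential, whose minima $\phi=n\Phi_*$ are placed by a guiding function $\Phi_*$ of the spinor invariants.

The main result of \cite{BE} has two parts. The first is a family of guiding functions for which the axion field stays exactly at the minimum $\phi=\Phi_*$ of an expanding Universe. The second is the prediction that a small deviation from this equilibrium makes the fermion effective mass oscillate with the axion mass $m_A$ as the frequency. In the second part the metric and the spinor invariants are kept at their equilibrium values, and the Hubble friction is dropped. In that approximation the amplitude tends to a constant for $\Lambda>0$ and grows for $\Lambda=0$, so the latter model was considered unstable.

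The theory was later extended in two directions. The shear of the aether flow was added to the arguments of the potential, and the field equations were derived, in \cite{EB23}. The spinor invariants were moved to the axion kinetic term in \cite{BE25}, where the exact solutions again belong to the equilibrium state. Models without spinors were studied in equilibrium \cite{BS}, and for linear axion perturbations of a given background \cite{B23}. To our knowledge, it has not been established whether the spinor-guided axion field reaches equilibrium, or how the effective mass behaves on the solutions of the complete system.

Two neighboring lines of research are relevant. The first concerns fermion masses driven by a scalar field \cite{FNW,Berlin,KMN} and oscillations about a density-dependent minimum \cite{Brax}. The backreaction of relic fermions on the scalar field was studied in \cite{PT} and, perturbatively on a prescribed background, in \cite{CKL}. The second line is the rigorous asymptotic theory of self-gravitating oscillating scalar fields. It was started by Rendall \cite{Rendall} and extended by averaging methods to models with matter, including coupled matter \cite{AHU,Leon21,Leon26}. There the matter is described as a fluid. Our problem has two additional features: the spinor has internal dynamics with its own frequency, and the Hubble function need not be monotonic.

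Our aim is to find the effective mass with the backreaction of all the fields included, for initial deviations of any size, and for guiding functions much more general than those of \cite{BE}. We work with classical homogeneous fields. Several tools are borrowed. The evolution equations for the invariants follow \cite{BE}; we write them for a Bloch vector, as Finster and Hainzl did in Einstein-Dirac cosmology \cite{FH}. The use of the logarithm of the volume as a Hamiltonian time goes back to Misner \cite{Misner}. Oscillating terms are removed by integration by parts, as in \cite{Rendall} and in averaging theory.

Section II fixes the model. In Section IIIA we reduce the field equations without approximation. Section IIIB gives the exact solutions for small deviations, and Section IIIC treats arbitrary deviations. In Section IV we derive the late-time laws for the effective mass. Section V summarizes the results and their limits.

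\section{The formalism of the Einstein-Dirac-axion-aether theory}

\subsection{Action functional}

We use the signature $({+}{-}{-}{-})$ and the action
\begin{align}
{\cal S}=\int d^4x\sqrt{-g}\,\Big\{&-\frac{1}{2\kappa}\left[R+2\Lambda+\lambda_0(U_kU^k-1)+K^{ab}_{\ \ mn}\nabla_aU^m\nabla_bU^n\right]
+\frac12\Psi_0^2\left[\nabla^k\phi\nabla_k\phi-V\right]\nonumber\\
&+\frac i2\left[\bar\psi\gamma^kD_k\psi-D_k\bar\psi\gamma^k\psi\right]-m\bar\psi\psi+L_{(\rm B)}\Big\}\,.
\label{action}
\end{align}
Here $U^k$ is the aether velocity, $\lambda_0$ is a Lagrange multiplier, $\Psi_0$ is a constant, and
\begin{equation}
K^{ab}_{\ \ mn}=C_1g^{ab}g_{mn}+C_2\delta^a_m\delta^b_n+C_3\delta^a_n\delta^b_m+C_4U^aU^bg_{mn}\,.
\end{equation}
The symbol $D_k$ denotes the spinor covariant derivative, and $L_{(\rm B)}$ describes baryonic dust with energy density $W$. We assume $m\geq0$, $\Lambda\geq0$ and $\Gamma\equiv1+\frac12(C_1+3C_2+C_3)>0$.

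The Dirac term in (\ref{action}) has the standard sign, as in \cite{BE25}. This sign gives the spinor energy density $+m\bar\psi\psi$, which is the one used in the Friedmann equation of \cite{BE}. The action printed in \cite{BE} has the opposite sign, so our induced mass differs in sign from the one given there. The equilibrium solutions are unaffected, but out of equilibrium the Dirac and Friedmann equations must be taken with the same convention.

\subsection{The potential and two classes of guiding functions}

The axion potential is that of \cite{BE},
\begin{equation}
V(\phi,\Phi_*)=\frac{m_A^2\Phi_*^2}{2\pi^2}\left[1-\cos\left(\frac{2\pi\phi}{\Phi_*}\right)\right],\qquad m_A>0\,.
\label{V}
\end{equation}
The guiding function depends on
\begin{equation}
S=\bar\psi\psi\,,\quad P=\bar\psi\gamma^5\psi\,,\quad \omega=U_k\bar\psi\gamma^k\psi\,,\quad \Omega=-iU_k\bar\psi\gamma^5\gamma^k\psi\,,
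\end{equation}
where $\gamma^5=\gamma^{(0)}\gamma^{(1)}\gamma^{(2)}\gamma^{(3)}$. The factor $-i$ makes $\Omega$ real. We consider two classes.

{\it Axial guiding functions} have the form $\Phi_*(S,\omega,P^2+\Omega^2)$. We require smoothness near the values of the invariants taken by the solution. We also require that, when the four initial invariants are multiplied by $\epsilon^2$, the function be smooth in $\epsilon$ for $0\leq\epsilon\leq1$. Square roots, as in $\Phi_\infty+\Phi_1\sqrt S$, are therefore allowed. We shall see that this class contains the three guiding functions for which the mass was calculated in \cite{BE}.

{\it Regular guiding functions} are arbitrary functions $\Phi_*(S,P,\omega,\Omega)$ that are smooth everywhere, including the origin.

In both classes $\Phi_*$ is assumed to be positive on the range of the invariants involved, including the limit in which they vanish.

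\subsection{Model field equations}

The axion and spinor equations are
\begin{equation}
\nabla^k\nabla_k\phi=-\frac12\frac{\partial V}{\partial\phi}\,,\qquad i\gamma^kD_k\psi=M\psi\,,
\end{equation}
\begin{equation}
M=m+T\left[\Phi_{*S}+\Phi_{*P}\gamma^5+\left(\Phi_{*\omega}-i\Phi_{*\Omega}\gamma^5\right)U_k\gamma^k\right],\qquad
T=\frac12\Psi_0^2\frac{\partial V}{\partial\Phi_*}\,.
\end{equation}
A variable written as a subscript denotes a partial derivative. As in \cite{BE}, the effective mass is $\bar\psi M\psi/\bar\psi\psi=m+\mu$, defined where $S\neq0$. Its induced part is
\begin{equation}
\mu=\frac TS\left(S\Phi_{*S}+P\Phi_{*P}+\omega\Phi_{*\omega}+\Omega\Phi_{*\Omega}\right).
\label{mudef}
\end{equation}
The aether equation acquires a source proportional to
\begin{equation}
I^j=T\,\bar\psi\left(\Phi_{*\omega}-i\Phi_{*\Omega}\gamma^5\right)\gamma^j\psi\,.
\end{equation}
We need the aether and gravity equations only in reduced form.

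\section{Application: The isotropic homogeneous Universe out of equilibrium}

\subsection{Reduced field equations}

\subsubsection{Metric, spinor equation and isotropy}

Let $ds^2=dt^2-a^2(t)\,d{\bf x}^2$ and $U^j=\delta^j_0$, let all the fields depend on $t$ only, and let the Universe expand at the initial moment $t_0$. We put
\begin{equation}
v=\frac{a^3(t)}{a^3(t_0)}\,,\quad N=\ln v\,,\quad \Theta=\dot N=3H\,,\quad \psi=v^{-1/2}\Psi\,.
\end{equation}
The Hermitian matrices $\Sigma_1=i\gamma^5$, $\Sigma_2=\gamma^{(0)}\gamma^5$, $\Sigma_3=\gamma^{(0)}$ multiply like the Pauli matrices and commute with the spin matrices $\sigma_\alpha$. In these terms $(\Omega,P,S)=\psi^\dagger(\Sigma_1,\Sigma_2,\Sigma_3)\psi$, $\omega=\psi^\dagger\psi$ and $\gamma^{(0)}\gamma^{(\alpha)}=\Sigma_1\sigma_\alpha$. With a lapse function ${\cal N}$, set to one after variation, the action (\ref{action}) reduces to the Lagrangian
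\begin{equation}
L=\frac{1}{\cal N}\left(\frac12\Psi_0^2v\dot\phi^2-\frac{\Gamma\dot v^2}{3\kappa v}\right)+\frac i2\left(\Psi^\dagger\dot\Psi-\dot\Psi^\dagger\Psi\right)
-{\cal N}\left[v\left(\frac\Lambda\kappa+\frac12\Psi_0^2V+mS\right)+W(t_0)\right].
\label{Lred}
\end{equation}
The spinor equation becomes
\begin{equation}
i\dot\Psi=\gamma^{(0)}M\Psi=(h_0+{\bf h}\cdot{\bf\Sigma})\Psi\,,\qquad h_0=T\Phi_{*\omega}\,,\quad
{\bf h}=\left(T\Phi_{*\Omega},\,T\Phi_{*P},\,m+T\Phi_{*S}\right).
\label{Dirac}
\end{equation}

Isotropy requires the spatial components $I^\alpha\propto\psi^\dagger(h_0\Sigma_1+h_1)\sigma_\alpha\psi$ to vanish \cite{BE}. The spinor energy flux is proportional to $\psi^\dagger\{\Sigma_1\sigma_\alpha,\gamma^{(0)}M\}\psi$, hence to the same quantity, and gives no further condition. The requirement holds at all times in each of three situations:
\begin{itemize}
\item[(i)] $\Phi_*=\Phi_*(S,P)$ and the spinor is arbitrary;
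\item[(ii)] $\Phi_*$ is axial and $\gamma^{(0)}\psi=\psi$, which describes particles at rest;
\item[(iii)] $\Phi_*$ is arbitrary, and $\psi$ is replaced by a pair of spinors that differ only by opposite spin directions, the invariants being summed over the pair.
\end{itemize}
The equations below are the same in all three situations.

\subsubsection{Key system}

We absorb the constants by setting $k=3\kappa/\Gamma$ and
\begin{equation}
(\varphi,F)=\sqrt{\frac k2}\,\Psi_0\,(\phi,\Phi_*)\,,\quad b_0=kv\,\omega\,,\quad {\bf b}=kv\,(\Omega,P,S)\,,\quad
\lambda=\frac{3\Lambda}{\Gamma}\equiv9H_\infty^2\,,\quad \nu=kW(t_0)+mb_3\,.
\end{equation}
The potential (\ref{V}) is homogeneous of degree two, so $\frac k2\Psi_0^2V(\phi,\Phi_*)=V(\varphi,F)$. From now on $V$ means $V(\varphi,F)$, and $F$ is regarded as a function of $b_0$, ${\bf b}$ and $N$. A prime denotes $\partial/\partial N$ at fixed $\varphi$, $b_0$, ${\bf b}$.

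Equation (\ref{Dirac}) gives $\dot b_0=0$ and $\dot{\bf b}=2{\bf h}\times{\bf b}$. Varying (\ref{Lred}) with respect to ${\cal N}$ and $\phi$, we complete the system:
\begin{gather}
\Theta^2=\lambda+\frac\nu v+w\,,\qquad w\equiv\dot\varphi^2+V\,,\label{Fr}\\
\ddot\varphi+\Theta\dot\varphi+\frac12V_\varphi=0\,,\label{KG}\\
\dot{\bf b}=2\,\frac{\partial(\nu+vV)}{\partial{\bf b}}\times{\bf b}\,.\label{Bloch}
\end{gather}
The length $b=|{\bf b}|$ is conserved; we take $b>0$. Differentiation of (\ref{Fr}) gives the remaining Einstein equation,
\begin{equation}
\frac{d\Theta^2}{dN}=2\dot\Theta=-2\dot\varphi^2-\frac\nu v+V'\,,\qquad V'=V_FF'\,.
\label{Ray}
\end{equation}
The four invariants are proportional to $1/v$ at fixed $b_0$ and ${\bf b}$. Therefore (\ref{mudef}) reads
\begin{equation}
b_3\,\mu=-v\,V_F\,F'\,.
\label{mu}
\end{equation}

\subsubsection{Evolution of the guiding function}

For an axial function, $\partial V/\partial{\bf b}$ is a linear combination of ${\bf b}$ and ${\bf e}_3=(0,0,1)$. By (\ref{Bloch}) the vector ${\bf b}$ precesses about ${\bf e}_3$. Thus $b_3$, $b_1^2+b_2^2$ and $\nu$ are constant on every solution, however far it is from equilibrium; we take $b_3\neq0$. The guiding function is then a known function of the volume,
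\begin{equation}
F=F_\infty+f_1v^{-1/2}+f_2v^{-1}+O(v^{-3/2})\,.
\label{FA}
\end{equation}
For a regular function we put $f_1=0$, and Taylor's formula gives
\begin{equation}
F=F_\infty+{\cal L}\,v^{-1}+O(v^{-2})\,,\qquad {\cal L}=g_0b_0+{\bf g}\cdot{\bf b}\,,
\label{FB}
\end{equation}
with constant $g_0$ and ${\bf g}$. These expansions can be differentiated. In both classes $F-F_\infty$ and $F'$ are $O(v^{-1/2})$.

Let $\nu_0=\nu$ in the axial case and $\nu_0=kW(t_0)-mb$ in the regular case, so that $\nu\geq\nu_0$. We assume throughout that
\begin{equation}
\nu_0\geq0\,,\qquad \lambda+\nu_0>0\,.
\label{pos}
\end{equation}
The first inequality says that the combined rest energy of the spinor and the baryons cannot become negative. For $v\geq1$ it follows that $\Theta^2\geq(\lambda+\nu_0)/v$, and hence
\begin{equation}
\frac1v\leq C\,\Theta\,v^{-1/2}\,,\qquad \int_t^\infty\frac{dt}{v}\leq C\int_t^\infty\Theta\,v^{-1/2}dt\leq2C\,v^{-1/2}\,.
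\label{tail}
\end{equation}
Here and below $C$ stands for constants that are independent of time.

\subsubsection{Hamiltonian form}

Since $\Theta>0$, we may use $N$ as the time. Put $p=v\dot\varphi$ and
\begin{equation}
{\cal H}=v\Theta=\sqrt{p^2+\lambda v^2+\nu v+v^2V}\,.
\label{Ham}
\end{equation}
Equations (\ref{KG}) and (\ref{Bloch}) are equivalent to
\begin{equation}
\frac{d\varphi}{dN}={\cal H}_p\,,\qquad \frac{dp}{dN}=-{\cal H}_\varphi\,,\qquad
\frac{d{\bf b}}{dN}=4\,\frac{\partial{\cal H}}{\partial{\bf b}}\times{\bf b}\,.
\label{Hameq}
\end{equation}
This flow preserves the product of $d\varphi\,dp$ and the area element of the sphere $|{\bf b}|=b$. In the axial case the first two equations are closed and preserve $d\varphi\,dp$. The words ``almost all initial data'' refer to the first measure in the regular case. In the axial case they refer to the second measure, for each fixed initial spinor.

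\subsection{Small deviations from equilibrium: Exact solutions with backreaction}

\subsubsection{Key equation for the deviation}

Consider an axial function for which $\varphi=F$ is a solution. On it $V=V_\varphi=0$, so $p=j$ is constant, and (\ref{Hameq}) gives
\begin{equation}
F'=\frac{j}{\sqrt Q}\,,\qquad \dot v=\sqrt Q\,,\qquad Q=\lambda v^2+\nu v+j^2\,.
\label{eq}
\end{equation}
These are the solutions of \cite{BE}, whose parameters are $\alpha=\nu/\lambda$ and $\beta=j^2/\lambda$. We take $j\neq0$. The function $F$ is smooth in $v^{-1/2}$, with
\begin{equation}
f_1=0\,,\ \ f_2=-\frac{j}{\sqrt\lambda}\quad(\lambda>0)\,;\qquad\qquad f_1=-\frac{2j}{\sqrt\nu}\quad(\lambda=0)\,.
\label{f12}
\end{equation}

We keep the spinor integrals and $W(t_0)$ fixed and put $\varphi=F+\xi$, $p=j+\delta p$. The quadratic part of (\ref{Ham}) is
\begin{equation}
{\cal H}_2=\frac{Q-j^2}{2Q^{3/2}}\,\delta p^2+\frac{m_A^2v^2}{2\sqrt Q}\,\xi^2\,.
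\end{equation}
It includes the perturbation of the metric, because the Friedmann equation has already been solved. Returning to the time $t$, we find $\dot\xi={\cal Z}\,\delta p/v$ and $\delta\dot p=-m_A^2v\xi$. Together with (\ref{mu}) this gives
\begin{equation}
\ddot\xi+\left(3H-\frac{\dot{\cal Z}}{\cal Z}\right)\dot\xi+{\cal Z}\,m_A^2\,\xi=0\,,\qquad {\cal Z}=1-\frac{j^2}{Q}\,,\qquad
\mu=\frac{2m_A^2jv}{b_3\sqrt Q}\,\xi\,.
\label{lin}
\end{equation}

The linear equation of \cite{BE} corresponds to ${\cal Z}=1$. The difference $1-{\cal Z}=\dot F^2/\Theta^2$ is the axion fraction of the total energy density. It vanishes as $t\to\infty$, but it does not become small when $m_A/H$ becomes large. For example, accelerated expansion begins when $2\lambda v^2-\nu v-4j^2=0$, and at that moment ${\cal Z}=\frac43(\lambda v+\nu)/(2\lambda v+\nu)$. In the range $4\beta\geq\alpha^2$ considered in \cite{BE} one has $\nu\leq\lambda v$ there, so $\frac23\leq{\cal Z}\leq\frac89$. For $m_A\gg H$ the local frequency $m_A\sqrt{\cal Z}$ is then lower than $m_A$ by about 6 to 18 percent.

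\subsubsection{Solutions for $\Lambda\neq0$}

With $\delta p=\sqrt Q\,\eta$ the linear system takes the form
\begin{equation}
Q\,\xi_v=(\lambda v+\nu)\,\eta\,,\qquad Q\,\eta_v=-m_A^2v\,\xi-\left(\lambda v+\frac\nu2\right)\eta\,.
\end{equation}
Let $l^2=\frac14-m_A^2/\lambda$ and $y=\eta+(l+\frac12)\xi$. Then
\begin{equation}
Q\,y_v=\left(l-\tfrac12\right)\lambda v\,y+l\nu\,\eta\,,\qquad
Q\,\eta_v=\left(l-\tfrac12\right)\lambda v\,y-\left[\left(l+\tfrac12\right)\lambda v+\tfrac12\nu\right]\eta\,.
\label{ysys}
\end{equation}
If $l\nu=0$, this system is triangular and is solved by quadratures. In particular, for $\nu=0$ and $l\neq0$ the general solution is elementary:
\begin{equation}
\xi=B_1\,Q^{-1/4+l/2}+B_2\,Q^{-1/4-l/2}\,.
\end{equation}
If $l\nu\neq0$, we express $\eta$ from the first equation of (\ref{ysys}) and insert it into the second. Using $v(\lambda v+\nu)=Q-j^2$, we obtain
\begin{equation}
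Q\,y_{vv}+\frac32Q_v\,y_v+\left[\lambda\left(\frac34-l-l^2\right)-\frac{m_A^2j^2}{Q}\right]y=0\,.
\label{yeq}
\end{equation}
Up to a constant factor, the deviation $\xi=(y-\eta)/(l+\frac12)$ equals
\begin{equation}
\xi=Q\,y_v-\left[\left(l-\tfrac12\right)\lambda v+l\nu\right]y\,.
\label{xiy}
\end{equation}
Suppose that $\Delta\equiv\nu^2-4\lambda j^2\neq0$. Put $z=(2\lambda v+\nu)/\sqrt\Delta$, so that $Q=\Delta(z^2-1)/4\lambda$, and put $y=Q^{-1/4}u$. Equation (\ref{yeq}) turns into the associated Legendre equation
\begin{equation}
(z^2-1)u_{zz}+2zu_z-\left[l(l+1)+\frac{\sigma^2}{z^2-1}\right]u=0\,,\qquad \sigma^2=\frac14+\frac{4m_A^2j^2}{\Delta}\,.
\end{equation}
The general solution of (\ref{lin}) is therefore the real part of (\ref{xiy}) with
\begin{equation}
y=Q^{-1/4}\left[B_1{\rm P}^\sigma_l(z)+B_2{\rm Q}^\sigma_l(z)\right].
\label{Leg}
\end{equation}
Here ${\rm P}^\sigma_l$ and ${\rm Q}^\sigma_l$ denote a fundamental pair of Legendre functions, and $B_1$, $B_2$ are complex constants.

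\subsubsection{Critical value of the cosmological constant}

The critical case of \cite{BE} is $\Delta=0$. Then $Q=\lambda r^2$, where $r=v+\nu/2\lambda$. The substitution $y=u/r$ reduces (\ref{yeq}) to
\begin{equation}
r^2u_{rr}+ru_r-\left[\left(l+\tfrac12\right)^2+\frac{m_A^2j^2}{\lambda^2r^2}\right]u=0\,.
\end{equation}
This is the modified Bessel equation in the variable $m_A|j|/\lambda r$. Hence $\xi$ is given by (\ref{xiy}) with
\begin{equation}
y=\frac1r\left[B_1{\rm I}_{l+\frac12}\!\left(\frac{m_A|j|}{\lambda r}\right)+B_2{\rm K}_{l+\frac12}\!\left(\frac{m_A|j|}{\lambda r}\right)\right].
\label{crit}
\end{equation}

\subsubsection{Solutions for $\Lambda=0$}

Now $\tau=2\sqrt Q/\nu$ satisfies $\dot\tau=1$, so it is the cosmological time with a shifted origin. With $\tau_0=2|j|/\nu$ we have ${\cal Z}=1-\tau_0^2/\tau^2$ and $v/{\cal Z}=\nu\tau^2/4$. Equation (\ref{lin}) becomes $\ddot\xi+2\dot\xi/\tau+m_A^2(1-\tau_0^2/\tau^2)\xi=0$, whence
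\begin{equation}
\xi=\tau^{-1/2}\left[B_1{\rm J}_\sigma(m_A\tau)+B_2{\rm Y}_\sigma(m_A\tau)\right],\qquad \sigma^2=\frac14+m_A^2\tau_0^2\,.
\label{Bes}
\end{equation}
The solutions (\ref{Leg}), (\ref{crit}) and (\ref{Bes}) hold at all times and for any ratio $m_A/H$.

\subsection{Arbitrary deviations: Does the axionic dark matter reach equilibrium?}

We return to the nonlinear system (\ref{Fr})--(\ref{Bloch}) with any axial or regular guiding function. It need not admit an exact equilibrium solution.

\subsubsection{Global existence and the limit of the axion field}

The term $V'$ in (\ref{Ray}) has no definite sign and is unbounded in $\varphi$. However, (\ref{Fr}) gives $|d\varphi/dN|\leq1$, so $|\varphi|\leq|\varphi(t_0)|+N$. Since $|V_F|\leq C(1+|\varphi|)$, we have
\begin{equation}
|V'|+\left|V(\varphi,F)-V(\varphi,F_\infty)\right|\leq C(1+N)\,e^{-N/2}\,.
\label{Vbound}
\end{equation}
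By (\ref{Ray}), $\Theta$ is bounded above. Consequently $N$, $\varphi$ and $\dot\varphi$ are bounded on finite time intervals, and the solution exists for all $t\geq t_0$. The inequality $\dot v\geq\sqrt{(\lambda+\nu_0)v}$ shows that $v\to\infty$.

The function $\Theta^2-\int_0^NV'dN$ is nonincreasing and bounded below. Hence $\Theta$ has a limit $\Theta_\infty$, and $\int\dot\varphi^2dN<\infty$. If $\Theta_\infty=0$, then $\dot\varphi\to0$ by (\ref{Fr}). If $\Theta_\infty>0$, then $\int\dot\varphi^2dt<\infty$; since $\ddot\varphi$ is bounded by (\ref{KG}), again $\dot\varphi\to0$.

It follows from (\ref{Fr}) and (\ref{Vbound}) that $V(\varphi,F_\infty)$ converges. The level sets of this periodic function are discrete, and $\varphi(t)$ is continuous, so $\varphi$ has a finite limit $\varphi_\infty$. By (\ref{KG}), $\ddot\varphi\to-\frac12V_\varphi(\varphi_\infty,F_\infty)$. This is compatible with $\dot\varphi\to0$ only if the limit is zero. Thus
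\begin{equation}
\varphi\to nF_\infty\,,
\end{equation}
where $n$ is an integer (a minimum of the potential) or a half-integer (a maximum).

\subsubsection{Comoving variables and exceptional initial data}

For this $n$ we introduce
\begin{equation}
\chi=\sqrt v\,(\varphi-nF_\infty)\,,\qquad G=n\sqrt v\,(F-F_\infty)\,,\qquad \xi=\varphi-nF=\frac{\chi-G}{\sqrt v}\,.
\end{equation}
By (\ref{FA}) and (\ref{FB}), both $G-nf_1$ and $G'$ are $O(v^{-1/2})$. Equations (\ref{Fr}), (\ref{KG}) and (\ref{Ray}) give
\begin{equation}
\ddot\chi={\cal K}\chi-\frac12\sqrt v\,V_\varphi\,,\qquad
{\cal K}=\frac{\Theta^2}{4}+\frac{\dot\Theta}{2}=\frac14\left(\lambda+V-\dot\varphi^2+V'\right).
\label{chi}
\end{equation}

Put $p_\chi=\sqrt v\,\dot\varphi=\dot\chi-\frac12\Theta\chi$. At fixed $N$ we have $d\varphi\,dp=d\chi\,dp_\chi$, so the flow preserves the measure in the new variables too. This gives a criterion that we use several times:

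{\it The initial data whose trajectories in the space $(\chi,p_\chi,{\bf b})$ stay bounded and approach a fixed closed set ${\cal M}$ of measure zero form a set of measure zero.}

In the axial case the space is the plane $(\chi,p_\chi)$. To prove the criterion, it is enough to consider trajectories confined to a given ball, and thus a compact ${\cal M}$. Take the data whose trajectories lie in the $\epsilon$-neighborhood of ${\cal M}$ for all $N\geq N_1$. Their measure does not exceed that of the neighborhood. These sets increase with $N_1$, so their union obeys the same bound, and the bound tends to zero with $\epsilon$.

We apply the criterion first to the maxima. For a half-integer $n$ we have $V_\varphi=-2m_A^2\xi\,[1+o(1)]$ and ${\cal K}\to\Theta_\infty^2/4$, where $\Theta_\infty^2=\lambda+m_A^2F_\infty^2/\pi^2$. Put $s^2=m_A^2+\Theta_\infty^2/4$ and $u=\chi-nf_1m_A^2/s^2$. Then (\ref{chi}) reads
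\begin{equation}
\ddot u=\left[s^2+o(1)\right]u+o(1)\,.
\end{equation}
Fix $s_1$ with $\Theta_\infty/2<s_1<s$. Since $\chi=o(\sqrt v)$, we have $u=o(e^{s_1t})$. Given $\epsilon>0$, choose $t_1$ so that for $t\geq t_1$ the bracket exceeds $s_1^2$ and the free term is smaller than $\epsilon s_1^2$ in modulus. For $\epsilon_1>0$ let
\begin{equation}
\bar u=\epsilon+|u(t_1)|\,e^{-s_1(t-t_1)}+\epsilon_1e^{s_1t}\,.
\end{equation}
Each of the functions $\pm u-\bar u$ is negative at $t_1$ and at large $t$, and is strictly convex wherever it is positive. It therefore has no positive maximum, and $|u|\leq\bar u$. Letting $\epsilon_1\to0$, and recalling that $\epsilon$ is arbitrary, we obtain $u\to0$. Then $\ddot u\to0$, and so $\dot u\to0$. The point $(\chi,p_\chi)$ thus has a limit determined by $n$, and the criterion applies. There are countably many values of $n$, so we have proved the following.

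\medskip\noindent
{\bf Result 1.} {\it Let the guiding function be axial or regular, and let (\ref{pos}) hold. Then every expanding solution exists for all $t\geq t_0$. For almost all initial data there is an integer $n$ such that $\phi-n\Phi_*\to0$, $\dot\phi\to0$ and $H\to H_\infty$.}

\subsubsection{Rate of approach to a minimum}

From now on $n$ is an integer, and we assume that
\begin{equation}
\varpi^2\equiv m_A^2-\frac\lambda4=m_A^2-\frac94H_\infty^2>0\,.
\label{under}
\end{equation}
For $\Lambda=0$ this is no restriction. We know that $w\to0$. At late times $\xi^2\leq Cw$ and $|V'|\leq C|\xi|v^{-1/2}$. Since $\sqrt w\leq\Theta$, we get
\begin{equation}
\left|{\cal K}-\frac\lambda4\right|\leq C\sqrt w\left(\sqrt w+v^{-1/2}\right)\leq C\,\Theta\left(\sqrt w+v^{-1/2}\right).
\label{Kbound}
\end{equation}
Consider the comoving energy
\begin{equation}
{\cal E}=\dot\chi^2-\frac\lambda4\chi^2+\hat V+\nu\,,\qquad
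\hat V(\chi,{\bf b},N)\equiv vV=m_A^2(\chi-G)^2\left[\frac{\sin(\pi\xi/F)}{\pi\xi/F}\right]^2.
\end{equation}
By (\ref{under}) there is a constant $C_0$ such that, for small $\xi$, the ratio of ${\cal E}+C_0$ to $1+\chi^2+\dot\chi^2$ lies between two positive constants. The motion of ${\bf b}$ does not contribute to $\dot{\cal E}$, because by (\ref{Bloch}) it is orthogonal to the gradient of $\hat V+\nu$. Using (\ref{chi}), we find
\begin{equation}
\dot{\cal E}=2\left({\cal K}-\frac\lambda4\right)\chi\dot\chi+\Theta\left.\frac{\partial\hat V}{\partial N}\right|_{\chi,{\bf b}},\qquad
\left|\frac{\partial\hat V}{\partial N}\right|\leq C\left[|\chi-G|\,|G'|+(\chi-G)^2\xi^2\right].
\end{equation}
Combining this with (\ref{Kbound}), and noting that $vw=p_\chi^2+\hat V$, we obtain
\begin{equation}
\left|\frac{d}{dN}\ln({\cal E}+C_0)\right|\leq C\left(\sqrt w+v^{-1/2}\right),\qquad vw\leq C({\cal E}+C_0)\,.
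\label{boot}
\end{equation}

The right-hand side of the first inequality tends to zero, so ${\cal E}+C_0\leq Cv^{1/2}$. The second inequality then gives $\sqrt w\leq Cv^{-1/4}$, which is integrable over $N$. Returning to the first inequality, we see that ${\cal E}$ is bounded. Therefore $\chi$ and $\dot\chi$ are bounded, $w=O(1/v)$, and ${\cal E}={\cal E}_\infty+O(v^{-1/2})$. By (\ref{Kbound}), ${\cal K}=\lambda/4+O(1/v)$, and (\ref{chi}) becomes
\begin{equation}
\ddot\chi+\varpi^2\chi=m_A^2\,G+O(1/v)\,.
\label{osc}
\end{equation}
For $\Lambda=0$ we also obtain from (\ref{Fr}) that $\Theta=O(v^{-1/2})$, and then
\begin{equation}
v\Theta^2=\nu+vw={\cal E}_\infty+O(v^{-1/2})\,,\qquad {\cal E}_\infty\geq\nu_0>0\,.
\label{dust}
\end{equation}
In this case $v\sim{\cal E}_\infty t^2/4$. The constant ${\cal E}_\infty$ contains the energy of the axion oscillations, so their backreaction changes the expansion at leading order.

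\section{Effective fermion mass for deviations of arbitrary size}

Expansion of (\ref{V}) near the $n$th minimum gives
\begin{equation}
V_F=-2nm_A^2\,\xi+O(\xi^3)\quad(n\neq0)\,,\qquad\qquad V_F=\frac{2\pi^2m_A^2}{3F^3}\,\xi^4+O(\xi^6)\quad(n=0)\,.
\label{VF}
\end{equation}
It remains to solve (\ref{osc}) together with (\ref{Bloch}) and to insert the solution into (\ref{mu}).

\subsection{Axial guiding functions}

\subsubsection{General law}

Put
\begin{equation}
X_0=\left(\chi-\frac{m_A^2G}{\varpi^2}-\frac{i\dot\chi}{\varpi}\right)e^{-i\varpi t}\,.
\end{equation}
In the axial case $\dot G=\Theta G'$. Hence (\ref{osc}) and (\ref{tail}) give $\dot X_0=O(\Theta v^{-1/2})$, and $X_0=Ae^{i\delta}+O(v^{-1/2})$ with constants $A\geq0$ and $\delta$. Since $m_A^2/\varpi^2-1=\lambda/4\varpi^2$, this means that
\begin{equation}
\sqrt v\,\xi=\frac{nf_1\lambda}{4\varpi^2}+A\cos(\varpi t+\delta)+O(v^{-1/2})\,.
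\end{equation}
If $A=0$, the trajectory tends to a point of the plane $(\chi,p_\chi)$ determined by $n$. By the criterion of Section IIIC, such data have measure zero. Formulas (\ref{mu}) and (\ref{VF}) now yield the mass.

\medskip\noindent
{\bf Result 2.} {\it Let the guiding function be axial, and let (\ref{pos}) and (\ref{under}) hold. On every solution captured by a minimum with $n\neq0$,}
\begin{equation}
\mu=\frac{2nm_A^2}{b_3}\,\sqrt v\,F'\left[\frac{nf_1\lambda}{4\varpi^2}+A\cos(\varpi t+\delta)+O(v^{-1/2})\right],\qquad
\sqrt v\,F'=-\frac{f_1}{2}-\frac{f_2}{\sqrt v}+O(1/v)\,.
\label{main}
\end{equation}
{\it On every solution captured by the minimum $n=0$,}
\begin{equation}
\mu=-\frac{2\pi^2m_A^2F'}{3F_\infty^3b_3\,v}\left[A^4\cos^4(\varpi t+\delta)+O(v^{-1/2})\right].
\label{n0}
\end{equation}
{\it For almost all initial data $A\neq0$.}

\medskip
On the level $n=0$ the oscillations have the frequencies $2\varpi$ and $4\varpi$ and always decay. On the other levels they are undamped if $f_1\neq0$ and damped if $f_1=0$. We take $n\neq0$ in the examples below.

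\subsubsection{The models (\ref{eq}) with $\Lambda\neq0$: Damped oscillations}

By (\ref{f12}), for both the critical and the noncritical values of $\Lambda$,
\begin{equation}
\mu=\frac{2nm_A^2j}{3H_\infty b_3\sqrt v}\left[A\cos(\varpi t+\delta)+O(v^{-1/2})\right].
\end{equation}
For $n=1$ the limiting ratio $|\mu/\xi|$, expressed in the original units, reproduces the parameter $\mu^*$ of \cite{BE}. The amplitude, however, decays as $a^{-3/2}$.

\subsubsection{The model (\ref{eq}) with $\Lambda=0$: Undamped oscillations}

Here $|f_1|=\tau_0\sqrt\nu$ and $v^{-1/2}=O(1/t)$. Absorbing a sign into the phase, we obtain
\begin{equation}
\mu=\mu_\infty\cos(m_At+\delta)+O(1/t)\,,\qquad \mu_\infty=\frac{|n|\,m_A^2\tau_0\sqrt\nu\,A}{|b_3|}\,.
\label{undamped}
\end{equation}
The factor multiplying $\xi$ grows as $a^{3/2}$, as noticed in \cite{BE}, but $\xi$ decays at exactly the compensating rate. Let $W_A=w/k$ be the axion energy density. Since $vw\to m_A^2A^2$, we can eliminate $A$:
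\begin{equation}
\mu_\infty=|n|\,m_A\tau_0\lim_{t\to\infty}\frac{\sqrt{(mS+W)\,W_A}}{|S|}\,.
\label{sum}
\end{equation}
The permanent amplitude of the mass oscillations thus determines the relic abundance of the axionic dark matter. The relation is exact, even when the axions dominate the expansion.

\subsubsection{Nonlinear stability of the equilibrium solutions}

For the guiding functions (\ref{eq}) we have $\lambda f_1=0$. On the equilibrium solution ($n=1$, $\chi=G$) it follows that $X_0=O(v^{-1/2})$. Also, ${\cal E}+C_0<E_1$ on this solution for some constant $E_1$.

Fix a large $v_1$ and perturb the initial values of $\varphi$ and $\dot\varphi$. For a sufficiently small perturbation, $\xi$ is as small as we wish for $v\leq v_1$. Moreover, at $v=v_1$ we still have ${\cal E}+C_0<E_1$ and $|X_0|\leq Cv_1^{-1/2}$.

For $v\geq v_1$, as long as $\xi$ is small and ${\cal E}+C_0\leq2E_1$, we have $\xi^2+w\leq C/v$. The constant is independent of $v_1$ and of the perturbation. By (\ref{boot}), $\ln({\cal E}+C_0)$ changes by at most $Cv_1^{-1/2}$, which is less than $\ln2$ for large $v_1$. Both conditions therefore persist for all times. The estimate for $\dot X_0$ then gives $|X_0|\leq Cv_1^{-1/2}$, and hence $\sqrt v\,|\xi|+|\mu|\leq Cv_1^{-1/2}$, for all $v\geq v_1$. Since $v_1$ is arbitrary, we arrive at the next statement.

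\medskip\noindent
{\bf Result 3.} {\it Under conditions (\ref{pos}) and (\ref{under}), and in particular for $\Lambda=0$, the equilibrium solutions (\ref{eq}) are nonlinearly stable. The quantities $\sup_t\sqrt v\,|\xi|$ and $\sup_t|\mu|$ tend to zero together with the initial perturbation of $\phi$ and $\dot\phi$.}

\subsubsection{Undamped oscillations in an accelerating Universe}

Formula (\ref{main}) also covers the case $\lambda f_1\neq0$, which does not occur in the family (\ref{eq}). For example, let $\Phi_*=\Phi_\infty+\Phi_1\sqrt S$ with $S>0$. Then $f_1^2=\frac12\Psi_0^2\Phi_1^2b_3$. The induced mass oscillates with the limiting amplitude $|nf_1|m_A^2A/b_3$ about the mean value
\begin{equation}
\bar\mu=-\frac{9\,n^2m_A^2H_\infty^2\Psi_0^2\Phi_1^2}{8\varpi^2}\,.
\end{equation}
This mean value depends on the initial data only through the integer $n$. Both the shift and the oscillations survive while the metric approaches the de Sitter form.

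\subsection{Regular guiding functions}

\subsubsection{Equations for the amplitudes}

Let $n\neq0$. Now $b_3$ is not conserved. From (\ref{FB}) and (\ref{VF}) we obtain $G=n{\cal L}v^{-1/2}+O(v^{-3/2})$ and
\begin{equation}
\dot{\bf b}=2m\,{\bf e}_3\times{\bf b}-\frac{4nm_A^2}{\sqrt v}\,\chi\;{\bf g}\times{\bf b}+O(1/v)\,,\qquad
b_3\,\mu=-\frac{2nm_A^2}{\sqrt v}\,{\cal L}\,\chi+O(1/v)\,.
\label{muB}
\end{equation}
We introduce the constant $g_+=g_1+ig_2$ and the bounded amplitudes
\begin{equation}
X=\left(\chi-\frac{i\dot\chi}{\varpi}\right)e^{-i\varpi t}\,,\qquad Y=(b_1+ib_2)\,e^{-2imt}\,.
\end{equation}
Then $\chi={\rm Re}(Xe^{i\varpi t})$ and ${\cal L}=g_0b_0+g_3b_3+{\rm Re}(g_+^*Ye^{2imt})$. Up to terms $O(1/v)$, equations (\ref{osc}) and (\ref{muB}) give
\begin{equation}
\dot X=-\frac{inm_A^2}{\varpi\sqrt v}\,{\cal L}\,e^{-i\varpi t},\qquad
\dot Y=\frac{4inm_A^2}{\sqrt v}\,\chi\left(g_+b_3e^{-2imt}-g_3Y\right),\qquad
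\dot b_3=-\frac{4nm_A^2}{\sqrt v}\,\chi\,{\rm Im}\left(g_+^*Ye^{2imt}\right).
\label{amp}
\end{equation}
Each right-hand side is a finite sum of terms $v^{-1/2}e^{i\varkappa t}\,\Pi$. Here $\Pi$ is a polynomial in $X$, $Y$, $b_3$ and their conjugates, and $\varkappa$ is one of $\pm\varpi$, $\pm\varpi\pm2m$. Since $\dot\Pi=O(v^{-1/2})$, for $\varkappa\neq0$ we have, by (\ref{tail}),
\begin{equation}
\frac{e^{i\varkappa t}\,\Pi}{\sqrt v}=\frac{d}{dt}\left(\frac{e^{i\varkappa t}\,\Pi}{i\varkappa\sqrt v}\right)+O(\Theta v^{-1/2})\,.
\label{parts}
\end{equation}

\subsubsection{The spectral triplet}

If $\Lambda>0$, then $\Theta\geq\sqrt\lambda$, and the right-hand sides of (\ref{amp}) are themselves $O(\Theta v^{-1/2})$. If $\Lambda=0$, but $m_A\neq2m$ or $g_+=0$, formula (\ref{parts}) applies to all their terms. In both cases $X$, $Y$ and $b_3$ converge, with errors $O(v^{-1/2})$. By the criterion of Section IIIC, their limits are nonzero for almost all initial data.

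\medskip\noindent
{\bf Result 4.} {\it Let the guiding function be regular, let (\ref{pos}) and (\ref{under}) hold, and exclude the resonance $\Lambda=0$, $m_A=2m$, $g_+\neq0$. On every solution captured by a minimum with $n\neq0$, the amplitudes have limits $X_\infty$, $Y_\infty$, $b_{3\infty}$, and}
\begin{equation}
b_3\,\mu=-\frac{2nm_A^2|X_\infty|}{\sqrt v}\,\cos(\varpi t+\delta_1)\left[g_0b_0+g_3b_{3\infty}+|g_+Y_\infty|\cos(2mt+\delta_2)\right]+O(1/v)\,.
\label{triplet}
\end{equation}
{\it The three limits are nonzero for almost all initial data.}

\medskip
A term of $\Phi_*$ linear in $P$ or $\Omega$ therefore adds two satellites, at the frequencies $|\varpi\pm2m|$, to the line $\varpi$.

\subsubsection{The resonance $\Lambda=0$, $m_A=2m$: Log-periodic beats}

We remove the terms with $\varkappa\neq0$ from (\ref{amp}) by subtracting from the amplitudes the expressions differentiated in (\ref{parts}). This changes the amplitudes by $O(v^{-1/2})$, and we keep the same letters for them. By (\ref{dust}), the slow time $\zeta=\int dt/\sqrt v$ satisfies
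\begin{equation}
\zeta=\frac{\ln v}{\sqrt{{\cal E}_\infty}}+{\rm const}+O(v^{-1/2})\,.
\label{zeta}
\end{equation}
Up to terms $O(v^{-1/2})$, which are exponentially small in $\zeta$, we are left with
\begin{equation}
\frac{dX}{d\zeta}=-\frac i2\,nm_A\,g_+^*Y\,,\qquad \frac{dY}{d\zeta}=2inm_A^2\,g_+Xb_3\,,\qquad
\frac{db_3}{d\zeta}=q\equiv-2nm_A^2\,{\rm Im}\,{\cal J}\,,\qquad {\cal J}=g_+^*X^*Y\,.
\label{JC}
\end{equation}
These are the classical equations of a field mode in resonance with a collective two-level system, whose elliptic solutions are familiar from quantum optics \cite{BP}. We show that the cosmological solution follows one of them for all late times.

The system (\ref{JC}) conserves ${\cal I}=m_A^2|X|^2+mb_3$, $|Y|^2+b_3^2$ and ${\rm Re}\,{\cal J}$. On the true solution these quantities therefore converge, with errors $O(v^{-1/2})$, to constants ${\cal I}_\infty$, $b^2$ and ${\cal J}_\infty$. Define the cubic polynomial
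\begin{equation}
{\cal P}(x)=4n^2m_A^2\left[|g_+|^2({\cal I}_\infty-mx)(b^2-x^2)-m_A^2{\cal J}_\infty^2\right].
\end{equation}
The identity $|{\cal J}|=|g_+XY|$ and equations (\ref{JC}) give, again up to $O(v^{-1/2})$,
\begin{equation}
q^2={\cal P}(b_3)\,,\qquad \frac{db_3}{d\zeta}=q\,,\qquad \frac{dq}{d\zeta}=\frac12\frac{d{\cal P}}{db_3}\,.
\label{cubic}
\end{equation}

Suppose that ${\cal J}_\infty\neq0$ and that ${\rm Im}\,{\cal J}$ does not tend to zero. Then ${\cal P}(\pm b)<0$, while ${\cal P}>0$ somewhere in $(-b,b)$ and at $+\infty$. So ${\cal P}$ has three simple roots $e_1<e_2<e_3$. On all other solutions ${\rm Re}\,{\cal J}\cdot{\rm Im}\,{\cal J}\to0$. Since ${\cal J}=g_+^*(\chi+ip_\chi/m_A)(b_1+ib_2)+o(1)$, those solutions approach a fixed closed set of measure zero, and their initial data have measure zero.

For simple roots the curve $q^2={\cal P}(b_3)$ is smooth, and the trajectory lies within $O(v^{-1/2})$ of it. The trajectory cannot follow the unbounded branch $b_3\geq e_3$, because there $dq/d\zeta$ exceeds a positive constant, whereas $q$ is bounded. It therefore follows the oval $e_1\leq b_3\leq e_2$.

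On the oval we take the angle that advances uniformly under the exact equations (\ref{cubic}), and extend it smoothly to a neighborhood. Along the true trajectory its rate differs from a constant by $O(v^{-1/2})$. This difference is integrable over $\zeta$, so the phase shift converges, with an error of the same order. Integrating (\ref{cubic}) and using (\ref{zeta}), we obtain the last result.

\medskip\noindent
{\bf Result 5.} {\it Let the guiding function be regular with $g_+\neq0$, let $\Lambda=0$ and $m_A=2m$, and let (\ref{pos}) hold. For almost all initial data captured by a minimum with $n\neq0$,}
\begin{equation}
b_3=e_1+(e_2-e_1)\,{\rm sn}^2\!\left(|ng_+|\,m_A\sqrt{\frac{m(e_3-e_1)}{{\cal E}_\infty}}\;\ln v+\delta_3\,,\ \sqrt{\frac{e_2-e_1}{e_3-e_1}}\right)+O(v^{-1/2})\,,
\label{sn}
\end{equation}
{\it where the second argument is the modulus of the Jacobi function. The induced mass is given by (\ref{muB}). Its amplitudes satisfy $m_A^2|X|^2={\cal I}_\infty-mb_3$ and $|Y|^2=b^2-b_3^2$ up to $O(v^{-1/2})$.}

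\medskip
The axion and spinor fields never stop exchanging a finite part of their comoving energy. Asymptotically, each cycle of this exchange takes the same number of $e$-folds of expansion.

\section{Discussion and conclusions}

In an expanding Universe the amplitude of a coherently oscillating massive field falls as $a^{-3/2}$ \cite{Turner}. With an ordinary Yukawa coupling, the oscillations of a fermion mass fade in the same way. In the Einstein-Dirac-axion-aether theory the coupling is itself a function of the spinor density, and it can grow as the spinor field is diluted. Formula (\ref{main}) gives the outcome of this competition on the solutions of the complete nonlinear system. Under the assumptions stated in Results 1--5, we draw four conclusions.

\noindent
1. The equilibrium of the axionic dark matter need not be imposed. Almost every solution approaches a minimum of the potential, whatever the initial deviation.

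\noindent
2. The small oscillations about the solutions of \cite{BE} are given exactly by Legendre and Bessel functions. For $m_A\gg H$ their local frequency is $m_A\sqrt{\cal Z}$. The late-time frequency is $\sqrt{m_A^2-9H_\infty^2/4}$ for an initial deviation of any size.

\noindent
3. The late-time amplitudes found in \cite{BE} have to be revised. In the models of that work the oscillations decay as $a^{-3/2}$ if $\Lambda>0$. If $\Lambda=0$, the equilibrium is stable, and the oscillations keep a constant amplitude, related to the dark matter abundance by (\ref{sum}). Guiding functions of the square-root type give undamped oscillations for $\Lambda>0$ as well.

\noindent
4. A linear dependence on the pseudoinvariants makes the intrinsic fermion mass visible in the spectrum. It produces the triplet (\ref{triplet}) or, at resonance, the log-periodic beats (\ref{sn}).

Three questions remain outside our analysis. For $m_A\leq\frac32H_\infty$, Result 1 and the linear solutions hold, but we have not derived the nonlinear decay rates. We have not treated guiding functions that are neither axial nor regular. Finally, the stability proved here concerns homogeneous perturbations of classical fields. Spatial perturbations and the quantum production of fermions, which can matter near $m_A=2m$ \cite{GK}, must be included before these laws are compared with neutrino data.

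\end{document}
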